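\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Projections and Local Quantum Cuntz--Krieger Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cG=(B,\psi,A)$ be a quantum graph with $A$ completely positive and with no quantum sources. Brannan, Hamidi, Ismert, Nelson and Wasilewski proved that the Cuntz--Pimsner algebra of the quantum edge correspondence $E_\cG$ is universal for the local quantum Cuntz--Krieger relations. We give a short, self-contained proof of this theorem. The natural generators of $E_\cG$ are the columns of a projection $P\in M_n(B)$, and a local family gives a row $R$ with $RR^*=1$ and $R^*R=\pi(P)$. The rest is matrix multiplication, and no modular theory or matrix units are needed. We also show that the first of the three local relations follows from the other two.
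\end{abstract}

\section*{Introduction}

Quantum graphs arose in Weaver's theory of quantum relations \cite{Wea12} and in the work of Duan--Severini--Winter on zero-error communication \cite{DSW13}. Following Musto--Reutter--Verdon \cite{MRV18}, one can describe a quantum graph by a triple $\cG=(B,\psi,A)$. Here a finite-dimensional C*-algebra $B$ with a state $\psi$ replaces the vertex set, and a Schur idempotent map $A\colon B\to B$ replaces the adjacency matrix. Brannan--Eifler--Voigt--Weber \cite{BEVW22} used this description to extend the construction of Cuntz and Krieger \cite{CK80} to quantum graphs.

In \cite{BHINW23}, Brannan, Hamidi, Ismert, Nelson and Wasilewski introduced local versions of the quantum Cuntz--Krieger relations, together with a C*-correspondence $E_\cG$ generated by a single vector $\epsilon_\cG$. Their main result \cite[Theorem 3.6]{BHINW23} identifies the universal C*-algebra for the local relations with the Cuntz--Pimsner algebra $\cO_{E_\cG}$, provided $A$ is completely positive and $\cG$ has no quantum sources. This identification underlies later work on KMS states \cite{KW24}, simplicity \cite{HIN25} and examples \cite{Ism26}, and we know of no other proof of it.

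The original proof rests on two formulas. The first computes the inner product of $E_\cG$ \cite[Theorem 2.5]{BHINW23}. It is derived from an idempotence property of $\epsilon_\cG$ and a criterion for complete positivity involving the modular group and self-dual cones \cite[Proposition 2.3]{BHINW23}. The second expresses the left action by rank-one operators \cite[Theorem 2.12]{BHINW23}, and requires a further computation with adapted matrix units.

In the present paper all of this is replaced by one observation. If $u_1,\dots,u_n$ is any orthonormal basis of $B$, then the vectors $u_j\cdot\epsilon_\cG$ are the columns of the matrix
\[
P=\big[\delta^{-2}A(u_i^*u_j)\big]_{i,j}\in M_n(B),
\]
and $P$ is a projection. The first formula is then the equation $P^*P=P$, and the second is the equation $PP^*=P$. A local family becomes a coisometric row whose initial projection is the image of $P$, and multiplication by this row is the required representation of $E_\cG$.

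Several ingredients have appeared before. The correspondence between adjacency operators and projections is well known \cite{MRV18,Daw22,Mat23,Was24}, and the proof of \cite[Proposition 2.3(2)]{BHINW23} already notes that $E_\cG$ is the range of an idempotent. Closest to our argument is Kumar--Wasilewski \cite[\S3.1]{KW24}. To prove an integrality statement, they check directly that certain matrices of values of $A$ are projections; for a suitable basis, $P$ is a direct sum of copies of these. They quote the theorem and the two formulas from \cite{BHINW23}. Describing a Cuntz--Pimsner algebra through a finite frame is also a standard technique, see Kajiwara--Pinzari--Watatani \cite{KPW98} and Exel--Vershik \cite{EV06}. Finally, the homomorphism $\pi_s$ below, which is forced by covariance, is the one used in \cite{BHINW23}. Our contribution is to recognize the generators of $E_\cG$ as the columns of $P$ and to derive the whole theorem from that fact. The proof uses none of the results just listed.

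Section~\ref{sec:prelim} fixes definitions and records a formula for the comultiplication. In Section~\ref{sec:edge} we describe $E_\cG$ in terms of $P$ (Proposition~\ref{prop:P}). In Section~\ref{sec:local} we prove the main result (Theorem~\ref{thm:main}), and then show that one local relation is redundant (Proposition~\ref{prop:redundant}). Section~\ref{sec:examples} illustrates the argument for classical and complete graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum graphs}

Let $B$ be a finite-dimensional C*-algebra with a faithful state $\psi$. We give $B$ the inner product $\ip{x}{y}_\psi=\psi(x^*y)$, and write $m\colon B\otimes B\to B$ for multiplication and $m^*$ for its Hilbert space adjoint. The state is a \emph{$\delta$-form}, where $\delta>0$, if $mm^*=\delta^2\id$. A \emph{directed quantum graph} is a triple $\cG=(B,\psi,A)$ in which $\psi$ is a $\delta$-form and $A\colon B\to B$ is a linear map with
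\begin{equation}\label{eq:schur}
m(A\otimes A)m^*=\delta^2A.
\end{equation}
A \emph{quantum source} is a nonzero central summand of $B$, or equivalently a nonzero two-sided ideal, contained in $\ker(A)$.

Throughout, $\cG$ is a directed quantum graph with $A$ completely positive. We use positivity only through the identity $A(x^*)=A(x)^*$. We also fix an orthonormal basis $u_1,\dots,u_n$ of $B$. The following formula is standard; compare the quasi-bases of \cite{Wat90}.

\begin{lemma}\label{lem:comult}
For all $x,y\in B$ we have $m^*(xy)=\sum_i xu_i\otimes u_i^*y$.
\end{lemma}

\begin{proof}
Expanding $z^*$ in the basis and taking adjoints gives $z=\sum_i\psi(zu_i)u_i^*$ for every $z\in B$. With $z=a^*x$ we obtain, for all $a,b\in B$,
\[
\Big\langle a\otimes b,\sum_i xu_i\otimes u_i^*y\Big\rangle_{\psi\otimes\psi}
=\sum_i\psi(a^*xu_i)\,\psi(b^*u_i^*y)=\psi(b^*a^*xy)=\ip{ab}{xy}_\psi .\qedhere
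\]
\end{proof}

\subsection{Cuntz--Pimsner algebras}

We use the conventions of Katsura \cite{Kat04}; see also \cite{Pim97}. A \emph{C*-correspondence} over $B$ is a right Hilbert $B$-module $X$ with a $*$-homomorphism $\varphi$ from $B$ into the adjointable operators on $X$. We write $x\cdot\xi=\varphi(x)\xi$, and call $X$ \emph{faithful} if $\varphi$ is injective. The operators $\theta_{\xi,\eta}\colon\zeta\mapsto\xi\cdot\ip{\eta}{\zeta}_B$ span a dense subspace of the C*-algebra $\cK(X)$.

A \emph{representation} of $X$ in a C*-algebra $D$ consists of a $*$-homomorphism $\pi\colon B\to D$ and a linear map $t\colon X\to D$ such that
\begin{equation}\label{eq:rep}
\pi(x)t(\xi)=t(x\cdot\xi),\qquad t(\xi)^*t(\eta)=\pi(\ip{\xi}{\eta}_B)\qquad(x\in B,\ \xi,\eta\in X).
\end{equation}
It automatically satisfies $t(\xi)\pi(x)=t(\xi\cdot x)$, and it induces a $*$-homomorphism $\psi_t\colon\cK(X)\to D$ with $\psi_t(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$. The representation is \emph{covariant} if $\pi=\psi_t\circ\varphi$ on the ideal
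\[
J_X=\{x\in B:\varphi(x)\in\cK(X)\text{ and }x\ker(\varphi)=0\}.
\]
The \emph{Cuntz--Pimsner algebra} $\cO_X$ is generated by a universal covariant representation $(\pi_X,t_X)$. Thus every covariant representation in $D$ has the form $(\rho\circ\pi_X,\rho\circ t_X)$ for a $*$-homomorphism $\rho\colon\cO_X\to D$.

\section{Quantum edge correspondences and projections}\label{sec:edge}

Let $B\otimes_\psi B$ be the vector space $B\otimes B$, regarded as a C*-correspondence over $B$ through
\[
x\cdot(a\otimes b)\cdot y=xa\otimes by,\qquad \ip{a\otimes b}{c\otimes d}_B=\psi(a^*c)\,b^*d.
\]

\begin{definition}[{\cite[Definition 2.1]{BHINW23}}]
The \emph{quantum edge indicator} and the \emph{quantum edge correspondence} of $\cG$ are
\[
\epsilon_\cG=\delta^{-2}(\id\otimes A)m^*(1),\qquad
E_\cG=\operatorname{span}\{x\cdot\epsilon_\cG\cdot y:x,y\in B\}\subset B\otimes_\psi B.
\]
We abbreviate them to $\epsilon$ and $E$, and write $\varphi$ for the left action on $E$.
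\end{definition}

We identify $\sum_iu_i\otimes b_i$ with the column $(b_i)_i\in B^n$. This identifies $B\otimes_\psi B$ with $B^n$ as a right Hilbert module. In particular $\ip{\xi}{\eta}_B=\xi^*\eta$, and $\theta_{\xi,\eta}$ is multiplication by the matrix $\xi\eta^*$.

\begin{proposition}\label{prop:P}
The matrix $P=[\delta^{-2}A(u_i^*u_j)]_{i,j}\in M_n(B)$ is a projection whose $j$th column is $u_j\cdot\epsilon$. Consequently $E=PB^n$, and:
\begin{enumerate}[label=(\arabic*)]
\item $\ip{x\cdot\epsilon}{y\cdot\epsilon}_B=\delta^{-2}A(x^*y)$ for all $x,y\in B$.
\item $\varphi(x)=\sum_j\theta_{xu_j\cdot\epsilon,\,u_j\cdot\epsilon}$ for all $x\in B$.
\item $E$ is faithful if and only if $\cG$ has no quantum sources.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $A$ preserves adjoints, $P^*=P$. By Lemma~\ref{lem:comult} and \eqref{eq:schur},
\[
(P^2)_{ij}=\delta^{-4}\sum_kA(u_i^*u_k)A(u_k^*u_j)=\delta^{-4}m(A\otimes A)m^*(u_i^*u_j)=P_{ij}.
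\]
Lemma~\ref{lem:comult} also gives $\sum_iu_ju_i\otimes u_i^*=m^*(u_j)=\sum_iu_i\otimes u_i^*u_j$. Applying $\delta^{-2}(\id\otimes A)$ yields $u_j\cdot\epsilon=\sum_iu_i\otimes P_{ij}$, which is the $j$th column of $P$. These vectors generate $E$ as a right module, so $E=PB^n$.

\textbf{(1):} For $x=u_i$ and $y=u_j$ this is the $(i,j)$ entry of $P^*P=P$. Both sides are sesquilinear in $(x,y)$.

\textbf{(2):} The operator $\sum_j\theta_{u_j\cdot\epsilon,\,u_j\cdot\epsilon}$ is multiplication by $PP^*=P$, which is the identity on $E$. Now multiply on the left by $\varphi(x)$.

\textbf{(3):} By (1), $A(x)=\delta^2\ip{\epsilon}{x\cdot\epsilon}_B$, so the ideal $\ker(\varphi)$ lies in $\ker(A)$. Conversely, if $x$ belongs to an ideal contained in $\ker(A)$, then $\ip{xy\cdot\epsilon}{xy\cdot\epsilon}_B=\delta^{-2}A(y^*x^*xy)=0$ for all $y\in B$, so $\varphi(x)=0$.
\end{proof}

\section{Local relations and the universal property}\label{sec:local}

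Let $D$ be a unital C*-algebra with multiplication map $\mu$. For a linear map $s\colon B\to D$, put $s^*(x)=s(x^*)^*$.

\begin{definition}[{\cite[Definition 3.4]{BHINW23}}]
A linear map $s\colon B\to D$ is a \emph{local quantum Cuntz--Krieger $\cG$-family} if
\begin{align}
\mu(\mu\otimes\id)(s\otimes s^*\otimes s)(m^*\otimes\id)&=\delta^{-2}sm,\tag{LQCK1}\\
\mu(s^*\otimes s)&=\delta^{-2}\mu(s\otimes s^*)m^*Am,\tag{LQCK2}\\
\mu(s\otimes s^*)m^*(1)&=\delta^{-2}1_D.\tag{LQCK3}
\end{align}
\end{definition}

For any linear $s$, set $\pi_s=\delta^2\mu(s\otimes s^*)m^*$. Evaluating the first relation on $x\otimes y$ and the second on $x^*\otimes y$, we see that the three relations say, respectively, that for all $x,y\in B$
\begin{align}
\pi_s(x)s(y)&=s(xy),\tag{L1}\label{L1}\\
\delta^2s(x)^*s(y)&=\pi_s\big(\delta^{-2}A(x^*y)\big),\tag{L2}\label{L2}\\
\pi_s(1)&=1_D.\tag{L3}\label{L3}
\end{align}
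Moreover, Lemma~\ref{lem:comult} gives two expressions for $\pi_s$:
\begin{equation}\label{eq:pis}
\pi_s(x)=\delta^2\sum_is(xu_i)s(u_i)^*=\delta^2\sum_is(u_i)s(x^*u_i)^*.
\end{equation}

\begin{lemma}\label{lem:pis}
Let $s\colon B\to D$ be linear.
\begin{enumerate}[label=(\arabic*)]
\item If \eqref{L1} holds, then $\pi_s$ is a $*$-homomorphism.
\item If $s(x)=\delta^{-1}t(x\cdot\epsilon)$ for a representation $(\pi,t)$ of $E$, then $\pi_s=\psi_t\circ\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing the two sums in \eqref{eq:pis} gives $\pi_s(x)^*=\pi_s(x^*)$. Under \eqref{L1} we also have $\pi_s(x)\pi_s(y)=\delta^2\sum_is(xyu_i)s(u_i)^*=\pi_s(xy)$, which proves (1). For (2), apply $\psi_t$ to Proposition~\ref{prop:P}(2); the result is the first sum in \eqref{eq:pis}.
\end{proof}

We can now prove the theorem of Brannan, Hamidi, Ismert, Nelson and Wasilewski.

\begin{theorem}[{\cite[Theorem 3.6]{BHINW23}}]\label{thm:main}
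Let $\cG=(B,\psi,A)$ be a directed quantum graph with $\delta$-form $\psi$, with $A$ completely positive, and with no quantum sources. Let $(\pi_E,t_E)$ be the universal covariant representation of $E=E_\cG$. Then
\[
S\colon B\to\cO_E,\qquad S(x)=\delta^{-1}t_E(x\cdot\epsilon_\cG),
\]
is a local quantum Cuntz--Krieger $\cG$-family, and $S(B)$ generates $\cO_E$. For every local quantum Cuntz--Krieger $\cG$-family $s$ in a unital C*-algebra $D$, there is a $*$-homomorphism $\rho\colon\cO_E\to D$ with $\rho\circ S=s$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:P}(2) and (3) we have $J_E=B$. So a representation $(\pi,t)$ is covariant exactly when $\pi=\psi_t\circ\varphi$ on all of $B$.

In particular, Lemma~\ref{lem:pis}(2) gives $\pi_S=\pi_E$. In view of Proposition~\ref{prop:P}(1), relations \eqref{L1} and \eqref{L2} for $S$ are then the two axioms \eqref{eq:rep}, applied to vectors in $B\cdot\epsilon$. Relation \eqref{L3} holds because $\pi_E(1)$ is a two-sided identity for the generators of $\cO_E$. The C*-algebra generated by $S(B)$ contains $\pi_E(B)=\pi_S(B)$, hence also every $t_E(x\cdot\epsilon\cdot y)=\delta S(x)\pi_E(y)$. It is therefore all of $\cO_E$.

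Now let $s$ be a local family in $D$. Then $\pi=\pi_s$ is a $*$-homomorphism by Lemma~\ref{lem:pis}(1), and we apply it to matrices entrywise. By \eqref{L3}, \eqref{eq:pis} and \eqref{L2}, the row $R=(\delta s(u_1),\dots,\delta s(u_n))$ satisfies
\[
RR^*=1_D,\qquad R^*R=\pi(P).
\]
Define $t$ on all of $B\otimes_\psi B=B^n$ by $t(\xi)=R\,\pi(\xi)$, that is, $t(a\otimes b)=\delta s(a)\pi(b)$. Then $\pi(x)t(\xi)=t(x\cdot\xi)$ by \eqref{L1}. For $\xi,\eta\in E=PB^n$ we have
\[
t(\xi)^*t(\eta)=\pi(\xi)^*R^*R\,\pi(\eta)=\pi(\xi^*P\eta)=\pi(\ip{\xi}{\eta}_B).
\]
Hence $(\pi,t|_E)$ is a representation of $E$. Since $u_j\cdot\epsilon$ is the $j$th column of $P$, the element $t(u_j\cdot\epsilon)$ is the $j$th entry of
\[
R\,\pi(P)=RR^*R=R.
\]
By linearity, $s(x)=\delta^{-1}t(x\cdot\epsilon)$ for all $x\in B$, so the representation is covariant by Lemma~\ref{lem:pis}(2). The resulting $*$-homomorphism $\rho\colon\cO_E\to D$ satisfies $\rho\circ t_E=t|_E$, and therefore $\rho\circ S=s$.
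\end{proof}

\begin{remark}
The proof also shows what happens when $\cG$ has quantum sources. Let $p$ be the unit of $\ker(\varphi)$, so that $J_E=(1-p)B$. A representation satisfies $\pi=\psi_t\circ\varphi$ on all of $B$ precisely when it is covariant and $\pi(p)=0$. The argument above therefore identifies the universal C*-algebra for the local relations with the quotient, possibly zero, of $\cO_E$ by the ideal generated by $\pi_E(p)$. In $\cO_E$ itself we have $\pi_S(1)=1-\pi_E(p)$. Since $\pi_E$ is always injective \cite[Proposition 4.11]{Kat04}, the map $S$ fails \eqref{L3} whenever $p\neq0$.
\end{remark}

\subsection{Comparison with the quantum Cuntz--Krieger algebra}

The \emph{quantum Cuntz--Krieger algebra} $\cO(\cG)$ of \cite[Definition 3.1]{BHINW23} is the universal unital C*-algebra generated by the range of a linear map $s$ on $B$ satisfying (LQCK3) and
\begin{align}
\mu(\mu\otimes\id)(s\otimes s^*\otimes s)(m^*\otimes\id)m^*&=s,\tag{QCK1}\\
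\mu(s^*\otimes s)m^*&=\mu(s\otimes s^*)m^*A.\tag{QCK2}
\end{align}
Because $mm^*=\delta^2\id$, these follow from (LQCK1) and (LQCK2) by composing with $m^*$. The next result shows that the local relations add a single condition, which does not involve $A$.

\begin{proposition}\label{prop:redundant}
For a linear map $s\colon B\to D$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $s$ is a local quantum Cuntz--Krieger $\cG$-family.
\item $s$ satisfies \textup{(LQCK2)} and \textup{(LQCK3)}.
\item $s$ satisfies \textup{(QCK2)} and \textup{(LQCK3)}, and $s(x)^*s(y)=s(1)^*s(x^*y)$ for all $x,y\in B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By \eqref{L2}, the product $s(x)^*s(y)$ depends only on $x^*y$, which gives (iii). The same fact, with \eqref{eq:pis} and \eqref{L3}, gives
\[
\pi_s(x)s(y)=\delta^2\sum_is(u_i)s(x^*u_i)^*s(y)=\delta^2\sum_is(u_i)s(u_i)^*s(xy)=s(xy),
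\]
so (i) holds as well. Finally, assume (iii) and put $F(z)=s(1)^*s(z)$, so that $\mu(s^*\otimes s)=Fm$. Then (QCK2) reads $\delta^2F=\mu(s\otimes s^*)m^*A$, and composing with $m$ gives (LQCK2).
\end{proof}

We thus recover \cite[Corollary 3.7]{BHINW23}, with a simpler set of generators for the kernel.

\begin{corollary}
Suppose $\cG$ has no quantum sources, and let $s\colon B\to\cO(\cG)$ be the universal family. Then $\cO_{E_\cG}\cong\cO(\cG)/\cI$, where $\cI$ is the closed two-sided ideal generated by the local relations. The ideal $\cI$ is also generated by the elements $s(x)^*s(y)-s(1)^*s(x^*y)$ for $x,y\in B$.
\end{corollary}

\begin{proof}
Every local family satisfies the defining relations of $\cO(\cG)$. Hence $\cO(\cG)/\cI$ is generated by a universal local family, and so is $\cO_{E_\cG}$ by Theorem~\ref{thm:main}. By Proposition~\ref{prop:redundant}, the image of $s$ in a quotient of $\cO(\cG)$ is a local family exactly when the listed elements vanish there.
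\end{proof}

\section{Examples}\label{sec:examples}

By Proposition~\ref{prop:redundant}, the local relations are equivalent to the two equations $RR^*=1$ and $R^*R=\pi_s(P)$ for the row $R=(\delta s(u_i))_i$. We write these out in two familiar cases.

\subsection{Classical graphs}
Let $B=C(V)$ with the uniform state, so that $\delta^2=|V|$. Write $A(p_v)=\sum_wa_{vw}p_w$, where the $p_v$ are the minimal projections and $a_{vw}\in\{0,1\}$. In the basis $u_v=\delta p_v$, the matrix $P$ is diagonal with entries $A(p_v)$, and $\pi_s(p_v)=R_vR_v^*$ by \eqref{eq:pis}. The two equations become the Cuntz--Krieger relations
\[
\sum_vR_vR_v^*=1,\qquad R_v^*R_v=\sum_wa_{vw}R_wR_w^*,\qquad R_v^*R_w=0\quad(v\neq w).
\]

\subsection{Complete quantum graphs}
Let $A=\delta^2\psi(\cdot)1$, which has no quantum sources because $\psi$ is faithful. Here $P$ is the identity matrix, so the two equations say that the entries of $R$ are $n$ isometries whose range projections are orthogonal and sum to $1$. By Theorem~\ref{thm:main}, $\cO_{E_\cG}$ is the Cuntz algebra $\cO_n$ with $n=\dim B$ (where $\cO_1=C(\mathbb T)$), as was shown in \cite[Proposition 4.1]{BHINW23}.

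\end{document}
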